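# Giant indecomposables in the two-parameter persistence of random point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchet and Escolar constructed indecomposable persistence modules of arbitrarily large dimension and argued that such modules may occur in data. For random data, the best previous result guarantees a summand of dimension two. We prove that the degree-zero function-Rips module of $n$ random points in $\mathbb R^d$, $d\ge2$, has with high probability an indecomposable summand of dimension linear in $n$. This holds for independent function values, for noisy functions, and for standard density estimators. For independent values, one summand accounts for almost all low-valued points. It is the only giant for almost all sample sizes, and no constant-factor approximation of the module splits into small pieces.

## 1. Introduction

### Setting

Fix $d\ge2$ and a field $\mathbb F$. A *marked set* is a finite set $X\subset\mathbb R^d$ with a function $f:X\to\mathbb R$. We call $f(x)$ the *mark* of $x$, and say $x$ is *lower* than $y$ if $f(x)<f(y)$. Put $X_s=\{x\in X:f(x)\le s\}$. Let $G_r(Z)$ be the graph on $Z$ that joins points at distance at most $r$. We study
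$$M(X)_{r,s}=H_0(G_r(X_s);\mathbb F),\qquad (r,s)\in[0,\infty)\times\mathbb R .$$
This is the degree-zero homology of the function-Rips bifiltration [CZ] and, after halving $r$, of the function-Čech bifiltration. When $f$ is a decreasing function of a density estimate, it is the density-Rips module of two-parameter clustering.

All modules are finitely presented, so they decompose into indecomposables, uniquely up to isomorphism. The *dimension* of a module $V$ is $\max_{r,s}\dim V_{r,s}$. A *sample of size $n$* from a probability law is a Poisson process whose intensity is $n$ times that law. In the *uniform model*, the pairs $(x,f(x))$ form a sample from the uniform law on $[0,1]^d\times[0,1]$.

### Previous results

Buchet and Escolar [BE] realized indecomposables of arbitrarily large dimension by hand-built Rips complexes that are stable under perturbation. Their aim was to show that such modules can appear in real data. Bauer and Scoccola [BS] proved that modules are generically close to indecomposable, in a sense that does not refer to any sampling model. Alonso and Kerber [AK] ask whether the decomposition is "as badly behaved in practice as we can expect in theory", and note similar questions in [BBOS, BS].

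For random data I know of two results.

* Alonso and Kerber [AK] showed that asymptotically, in expectation, at least a quarter of the summands of $M(X)$ are intervals.
* Alonso, Kerber and Skraba [AKS] showed, for several bifiltrations and homological degrees, that with high probability some summand is not an interval. They point out that their method guarantees only dimension $2$, and that the construction of [BE] does not directly apply to these bifiltrations.

Decomposition software has been designed in the expectation that modules from data consist mainly of small indecomposables [DJK].

### New results

**Theorem A (a giant summand).** *For every $\delta>0$ there are $\varepsilon_0,c>0$, depending only on $d$ and $\delta$, with the following property. Let $\varepsilon\le\varepsilon_0$ and $\varepsilon n\ge1/c$. In the uniform model, with probability at least $1-\exp(-c(\varepsilon n)^{1-1/d})$, the module $M(X)$ has an indecomposable summand $I$ with*
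$$\dim I_{0,\varepsilon}\ge(1-\delta)\varepsilon n .$$

Since $M(X)$ has dimension $|X|$, its largest summand has dimension $\Theta(n)$ with high probability. Also $\dim M(X)_{0,\varepsilon}$ has mean $\varepsilon n$, so a single summand accounts for nearly all of this space.

**Theorem B (other data models).** *Consider either of the following models.*

*(a) The pairs $(x,f(x))$ are a sample of size $n$ from a density $g$ on $\mathbb R^d\times\mathbb R$. The map $x\mapsto g(x,\cdot)\in L^1(\mathbb R)$ is continuous and nonzero at some point $x_0$. Put $k=1$.*

*(b) $X$ is a sample of size $n$ from a density $g$ on $\mathbb R^d$ that is continuous and positive at some point $x_0$, and $k\ge1$. Either $f(x)$ is the distance from $x$ to its $k$-th nearest neighbour, or*
$$f(x)=-\sum_{y\in X\setminus\{x\}}\varphi\big((n/k)^{1/d}|x-y|\big),$$
*where the kernel $\varphi$ is strictly decreasing on $[0,1]$ and zero on $[1,\infty)$.*

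*There is $c>0$, independent of $n$, such that for $n/k\ge1/c$, with probability at least $1-\exp(-c(n/k)^{1-1/d})$, the module $M(X)$ has an indecomposable summand of dimension at least $cn/k$. In (b), if $g$ is constant near $x_0$, then $c$ does not depend on $k$.*

Both theorems hold for exactly $n$ independent points, with the failure probability multiplied by $3\sqrt n$. This follows by conditioning on $|X|=n$.

**Theorem C (the other summands are small).** *In the uniform model, discard one largest indecomposable summand. Let $R_K(n)$ be the sum of the dimensions of those remaining summands that have dimension greater than $K$. Then*
$$\lim_{K\to\infty}\ \limsup_{t\to\infty}\ \frac1t\int_t^{2t}\frac{\mathbb E R_K(n)}{n}\,dn=0 .$$

In particular, outside a set of sample sizes of density zero, the second largest summand has expected dimension $o(n)$.

Exact decompositions are unstable [BS, Bj], so one might hope to break up the giant by approximating. Call $V$ a *$(C,C')$-approximation* of $M$ if the morphism given by the structure maps $M_{r,s}\to M_{Cr,C's}$ factors through $V$. We use $C'>1$ only when the marks are positive. The module $M$ approximates itself. Any module interleaved with $M$ by multiplicative factors $(\sqrt C,\sqrt{C'})$ is a $(C,C')$-approximation after rescaling its parameters.

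**Theorem D (robustness).**

*(a) There is $\kappa_0=\kappa_0(d)>1$ such that the conclusions of Theorems A and B hold simultaneously for all $(\kappa_0,1)$-approximations of $M(X)$.*

*(b) For every $C\ge1$ there is $\alpha>0$ such that, in the uniform model, with probability tending to $1$, every $(C,C)$-approximation of $M(X)$ has an indecomposable summand of dimension at least $n^\alpha$.*

### Method

As in [BE] and [AK], we study endomorphisms. When marks are distinct, these are triangular matrices indexed by $X$. Parameters $(r,s)$ at which $G_r(X_s)$ is supercritical control the off-diagonal entries. After that, each small component at a subcritical parameter forces diagonal entries to agree.

No single subcritical graph carries these equalities far. However, the union of two subcritical graphs, taken at incomparable parameters, percolates. This spreads the equalities across the sample.

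The union argument is in the spirit of the enhancements of Aizenman and Grimmett [AG], though we use a direct coupling. We also use standard block renormalization, and the sprinkling method of [AKSz].

## 2. Local certificates

We have $M(X)_{r,s}=\mathbb F^{X_s}/B_{r,s}$, where $B_{r,s}$ is spanned by the differences $x-y$ of points connected in $G_r(X_s)$. In particular $B_{0,s}=0$. For a linear map $T$ of $\mathbb F^X$ write $Tx=\sum_aT_{ax}\,a$.

**Lemma 1.** *Let $V=\bigoplus_iV_i$ be a $(C,C')$-approximation of $M(X)$. Then $\mathrm{Id}=\sum_iT_i$ on $\mathbb F^X$, where for all $r,s$,*
$$T_i\mathbb F^{X_s}\subset\mathbb F^{X_{C's}},\qquad T_iB_{r,s}\subset B_{Cr,C's},\qquad \operatorname{rank}(T_i|_{\mathbb F^{X_s}})\le\dim(V_i)_{0,s}.$$

*Proof.* The given morphism is a sum of morphisms factoring through the $V_i$. Let $T_i$ be the value of the $i$-th one at $(0,s)$ for large $s$. By naturality, its value at any $(0,s)$ is the restriction of $T_i$, and its value at $(r,s)$ is induced by that restriction. ∎

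In Section 3 we fix a constant $\kappa=\kappa(d)\in(1,2]$. Put $\kappa_0=(1+\kappa)/2$. Call $T$ *$r_0$-admissible* if

* $T_{ax}=0$ whenever $f(a)>f(x)$, and
* $TB_{r,s}\subset B_{\kappa r,s}$ for all $s$ and all $r\ge r_0$.

For a $(\kappa_0,1)$-approximation, the maps of Lemma 1 are $r_0$-admissible for every $r_0$.

Call $W\subset X$ *$r_0$-locked* if its marks are distinct and, for every $r_0$-admissible $T$, the entry $T_{xx}$ is the same for all $x\in W$.

**Lemma 2.** *If $W$ is $r_0$-locked and $\mathrm{Id}=\sum T_i$ with each $T_i$ $r_0$-admissible, then some $T_i$ is injective on $\mathbb F^W$.*

*Proof.* The common diagonal values sum to $1$, so one of them is nonzero. The $W\times W$ submatrix of that $T_i$ is triangular with nonzero diagonal. ∎

Let $D$ be an open cube. A *witness in $D$* for $(C;x,y)$ is a pair $(r,s)$ with $r>0$ such that

* $x$ and $y$ are connected in $G_r(X_s\cap D)$, and
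* $C$ is a component of $G_{\kappa r}(X_s\cap D)$ at distance more than $\kappa r$ from $\partial D$.

In this case $C$ is also a component of $G_{\kappa r}(X_s)$. Hence the sum of the coordinates in $C$ vanishes on $B_{\kappa r,s}$. If $T$ is $r_0$-admissible and $r\ge r_0$, applying this to $T(x-y)$ gives
$$\sum_{a\in C}T_{ax}=\sum_{a\in C}T_{ay}.\tag{1}$$

We use two special cases. A triple $(a;x,y)$ of distinct points is *separated* if $(\{a\};x,y)$ has a witness. Points $x,y$ are *linked through $C$* if $x,y\in C$ and $(C;x,y)$ has a witness.

A set $S$ is *certified in $D$* if there is a finite set $A$ with $S\subset A\subset X\cap D$ such that:

1. every triple of distinct points of $A$ is separated;
2. any two points of $S$ are joined by a chain of points in which consecutive points are linked through subsets of $A$.

The certificate has *depth $(r_0,\sigma)$* if $A\subset X_\sigma$ and all its witnesses have $r\ge r_0$ and $s\le\sigma$. The existence of such a certificate depends only on the marked set $X_\sigma\cap D$.

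**Lemma 3.** *Let $S$ be certified with depth $(r_0,\sigma)$, with $|S|\ge2$, and let $T$ be $r_0$-admissible. Then $T_{xx}-T_{xy}$ has the same value $\tau_S(T)$ for all distinct $x,y\in S$. In particular, $T_{xx}=\tau_S(T)$ whenever $x\in S$ and $S$ contains a point lower than $x$.*

*Proof.* Let $a\in A$. By separation and (1), the entry $T_{ax}$ has one value $u_a$ for all $x\in A\setminus\{a\}$. Put $\tau(a)=T_{aa}-u_a$. If $x,y$ are linked through $C\subset A$, then (1) reads
$$\tau(x)+\sum_{a\in C}u_a=\tau(y)+\sum_{a\in C}u_a .$$
So $\tau$ is constant on $S$. Finally, $T_{xy}=0$ if $y$ is lower than $x$. ∎

## 3. Percolation

Let $\lambda_c\in(0,\infty)$ be the critical intensity for $G_1(P)$, where $P$ is a homogeneous Poisson process on $\mathbb R^d$. At intensity $\lambda>\lambda_c$, the origin lies in an infinite component of $G_1(P\cup\{0\})$ with probability $\theta(\lambda)>0$.

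We use three published facts. In the first two, $P$ has intensity $\lambda$ on a cube of side $L\to\infty$.

**(P1)** If $\lambda<\lambda_c$, then with probability tending to $1$ every component of $G_1(P)$ has diameter at most $\sqrt L$. This follows from subcritical exponential decay [Pen, Ch. 10].

**(P2)** If $\lambda>\lambda_c$, then with probability tending to $1$ at most one component of $G_1(P)$ has diameter greater than $\sqrt L$ ([PP]; [Pen, Prop. 10.13]).

**(P3)** For each $\delta\in(0,1/2)$ there are $\eta_0,c>0$ with the following property. Suppose each site of $\Lambda_N=\{1,\dots,N\}^d$ is good with probability at least $1-\eta_0$, and sets of sites at $\ell^\infty$-distance at least $5$ are independent. Then for large $N$, with probability at least $1-e^{-cN^{d-1}}$, some nearest-neighbour connected set of good sites has size at least $(1-\delta)N^d$. For independent sites this is [DP, Thm 1.1]. The dependent case follows by the domination theorem of [LSS].

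**Lemma 4.** *Let $\lambda>\lambda_c$ and $C\ge1$. There are $c>0$ and $L_0$ with the following property. Let $P$ have intensity $\lambda$ on a cube of side $L\ge L_0$. Let $a,x,y$ be points of the cube at distance at least $5\sqrt L$ from each other and from its boundary. Then with probability at least $c$, the points $x,y$ are connected in $G_1(P\cup\{x,y\})$ and $P$ has no point within distance $C$ of $a$.*

*Proof.* Consider the event that $G_1(P\cup\{x\})$ has a path from $x$ to a point at distance more than $2\sqrt L$. It has probability at least $\theta(\lambda)$ and depends only on the ball of radius $2\sqrt L+1$ about $x$. On this event, $x$ is adjacent to a component of $G_1(P)$ of diameter more than $\sqrt L$.

This event, its analogue for $y$, and the empty-ball event at $a$ are independent for large $L$. By (P2), the required probability is at least $\theta(\lambda)^2e^{-\lambda\omega C^d}-o(1)$, where $\omega$ is the volume of the unit ball. ∎

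For $z\in\mathbb Z^d$ put
$$Q_z=z+(0,1)^d,\qquad D_z=z+(-1,2)^d .$$
Fix $\rho>0$ with $(\lambda_c+3^d)(2\rho)^d<\lambda_c$. Then $\rho<1/2$.

A finite set $Z\subset D_z$ *wires* $D_z$ if $G_\rho(Z)$ is connected and every point of $D_z$ is within distance $\rho$ of $Z$. A unit-intensity Poisson process on $D_z$ wires it with a probability strictly between $0$ and $1$. Write this probability as $1-e^{-\zeta}$. Now fix $\lambda_1\in(0,\lambda_c)$, and then $\kappa\in(1,2]$, so that
$$\lambda_1+\zeta>\lambda_c,\qquad \lambda_1\kappa^d<\lambda_c,\qquad(\lambda_1+3^d)(\kappa\rho)^d<\lambda_c.\tag{2}$$
The last inequality is automatic from the choice of $\rho$.

The next lemma shows that two subcritical graphs together can simulate a supercritical one.

**Lemma 5.** *Let $P,P'$ be independent Poisson processes on $\mathbb R^d$ with intensities $\lambda_1$ and $3^d$. On an extended probability space there is a Poisson process $R$ of intensity $\zeta$, independent of $P$, with the following property. Every path from $x$ to $y$ in $G_1(P\cup R\cup\{x,y\})$ can be replaced by a path from $x$ to $y$ in*
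$$G_1(P\cup\{x,y\})\ \cup\ G_\rho(P\cup P'\cup\{x,y\})$$
*that stays within distance $3\sqrt d$ of it.*

*Proof.* Almost every location lies in exactly $3^d$ of the cubes $D_z$. So we may write $P'=\bigcup_zZ_z$, where the $Z_z$ are independent unit-intensity processes on the $D_z$.

If $Z_z$ does not wire $D_z$, let $R\cap Q_z$ be empty. Otherwise let it be a fresh Poisson process of intensity $\zeta$ on $Q_z$, conditioned to be nonempty. By the definition of $\zeta$, the process $R$ is Poisson of intensity $\zeta$. It is independent of $P$.

Consider a stretch $u,w_1,\dots,w_j,u'$ of the path, with $w_i\in R\cap Q_{z_i}$ and $u,u'\in P\cup\{x,y\}$. Each $Z_{z_i}$ wires $D_{z_i}$, and $D_{z_i}$ contains the closed unit ball about $w_i$. Hence $u$ is within $\rho$ of $Z_{z_1}$, and $u'$ is within $\rho$ of $Z_{z_j}$.

Since $w_{i+1}\in D_{z_i}$, we have $Q_{z_{i+1}}\subset D_{z_i}$. The set $Z_{z_{i+1}}$ has a point within $\rho$ of the centre of $Q_{z_{i+1}}$. That point lies in $D_{z_i}$, so it is within $\rho$ of $Z_{z_i}$. Thus $u$ and $u'$ are joined through $\bigcup_iZ_{z_i}$ by steps of length at most $\rho$. ∎

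## 4. Every finite set is eventually certified

The definition of a certificate makes sense for an infinite marked set whose sublevel sets are finite.

**Proposition 6.** *Let $D$ be an open cube, and let $F\subset D$ be a marked set with marks at most $\sigma_0$. Let $X$ be the union of $F$ and a unit-intensity Poisson process on $D\times(\sigma_0,\infty)$. Almost surely, every finite subset of $X$ is certified in $D$.*

*Proof.* It suffices to show that almost surely every triple is separated and every pair is joined by a chain of links. Given a finite $S$, we can then take for $A$ the union of $S$ and the finitely many components used in its chains.

Enumerate $X$ by increasing mark and fix one triple or pair of indices. Let $E$ be the desired event for it, and let $\mathcal F_\sigma$ be generated by $X_\sigma$. We show that $\mathbb P(E\mid\mathcal F_\sigma)\ge c(d)>0$ once the chosen points lie in $X_\sigma$. By Lévy's zero–one law, $\mathbb P(E\mid\mathcal F_\sigma)\to1_E$ almost surely as $\sigma\to\infty$, so this gives $\mathbb P(E)=1$. From now on, condition on the finite set $X_\sigma$ and let $r\to0$.

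*Separating $(a;x,y)$.* Put $s=\sigma+2\lambda_cr^{-d}$. After dilation by $1/r$, the points with marks in $(\sigma,s]$ form a Poisson process of intensity $2\lambda_c$. For small $r$, the closed ball of radius $\kappa r$ about $a$ lies in $D$ and contains no other point of $X_\sigma$. By Lemma 4 with $C=\kappa$, the pair $(r,s)$ is a witness with probability at least $c(d)$.

*Joining $x$ and $y$.* Put $s_1=\sigma+\lambda_1r^{-d}$ and $s_2=s_1+3^dr^{-d}$. After dilation by $1/r$, the points with marks in $(\sigma,s_1]$ and $(s_1,s_2]$ are the restrictions to the dilated cube of processes $P$ and $P'$ as in Lemma 5.

Choose an open cube $D'$ containing $x$ and $y$ whose closure lies in $D$. By (2), $P\cup R$ is supercritical. Apply Lemma 4 to it in the dilate of $D'$, with any auxiliary point $a$, and then apply Lemma 5. With probability at least $c(d)$ we obtain a path from $x$ to $y$ in
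$$G_r(X_{s_1})\cup G_{\rho r}(X_{s_2})$$
that stays within $3r\sqrt d$ of $D'$.

By (2) and (P1), with probability $1-o(1)$ all components of $G_{\kappa r}(X_{s_1}\setminus X_\sigma)$ and $G_{\kappa\rho r}(X_{s_2}\setminus X_\sigma)$ have diameter $O(\sqrt r)$. Adding one vertex raises the maximal diameter from $\Delta$ to at most $2\Delta+2\kappa r$. So the diameters are still $o(1)$ after adding the fixed finite set $X_\sigma$.

The components that meet our path therefore stay at distance more than $\kappa r$ from $\partial D$. Hence consecutive vertices of the path are linked, with witness $(r,s_1)$ or $(\rho r,s_2)$. ∎

## 5. The giant summand

Let $\Pi$ be a unit-intensity Poisson process on $\mathbb R^d\times(0,\infty)$, with the last coordinate as the mark.

**Proposition 7.** *For each $\delta\in(0,1/2)$ there are $m\ge4$, $\sigma\ge m$ and $r_0,\eta,c>0$, with $\eta<1$, such that the following holds. It remains true if $\sigma$ is increased.*

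*Let $Y$ be a random marked set coupled with $\Pi$. Suppose there are events $\mathcal A_z$, for $z\in\Lambda_N$, such that:*

* *$\mathbb P(\mathcal A_z)\ge1-\eta$;*
* *on $\mathcal A_z$, the marked sets $Y_\sigma\cap D_z$ and $\Pi_\sigma\cap D_z$ are equal;*
* *the data $(1_{\mathcal A_z},\Pi\cap D_z)$ are independent over sets of sites at $\ell^\infty$-distance at least $5$.*

*Then for large $N$, with probability at least $1-e^{-cN^{d-1}}$, there is a set $W\subset Y_m$, $r_0$-locked in $Y$, that has at least $(1-\delta)m$ points in each of at least $(1-\delta)N^d$ cubes $Q_z$ with $z\in\Lambda_N$.*

*Proof.* Take $\eta_0$ from (P3) and put $\eta=\eta_0/3$. Choose $m\ge4$ so that
$$|\Pi_m\cap Q_z|\ge(1-\delta)m+1$$
with probability at least $1-\eta$. Put $S_z=\Pi_m\cap D_z$. By Proposition 6, we can choose $r_0$ and $\sigma\ge m$ so that $S_z$ is certified in $D_z$, within $\Pi$ and with depth $(r_0,\sigma)$, with probability at least $1-\eta$.

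Call $z$ good if these two events and $\mathcal A_z$ hold. For good $z$ the certificate is also valid in $Y$. By (P3), with the stated probability there is a connected set $\mathcal Z$ of at least $(1-\delta)N^d$ good sites.

Let $T$ be $r_0$-admissible for $Y$. If $z,z'\in\mathcal Z$ are adjacent, then $Q_z\subset D_{z'}$, so $S_z$ and $S_{z'}$ share two points. Lemma 3 gives $\tau_{S_z}(T)=\tau_{S_{z'}}(T)$. This value is therefore constant on $\mathcal Z$.

For each $z\in\mathcal Z$, take the points of $\Pi_m\cap Q_z$ other than the lowest point of $S_z$. Let $W$ be the union of these sets. Its marks are almost surely distinct, and by Lemma 3 every $T_{xx}$ with $x\in W$ equals the common value. ∎

**Proof of Theorem A, and of D(a) in the uniform model.** We may assume $\delta<1$. Take the constants of Proposition 7 for $\delta/3$, and put $\varepsilon_0=m/\sigma$. Dilate space by $\ell=(\varepsilon n/m)^{1/d}$ and multiply the marks by $m/\varepsilon\ge\sigma$. The sample becomes the restriction of $\Pi$ to $[0,\ell]^d\times(0,m/\varepsilon]$, and the level $\varepsilon$ becomes $m$.

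Apply Proposition 7 with $Y=X$, $N=\lfloor\ell\rfloor-2$, and each $\mathcal A_z$ the sure event. For large $\varepsilon n$ it gives a locked set with
$$|W|\ge(1-\delta/3)^2mN^d\ge(1-\delta)\varepsilon n .$$
Decompose any $(\kappa_0,1)$-approximation into indecomposables $V_i$. By Lemmas 1 and 2, some $V_i$ has $\dim(V_i)_{0,\varepsilon}\ge|W|$ in the original units. ∎

## 6. Proof of Theorem B and the rest of D(a)

Take the constants of Proposition 7 for $\delta=1/4$. We use two elementary facts.

* Two Poisson processes can be coupled to agree except with probability at most the $L^1$-distance between their intensities.
* Admissibility is preserved when $f$ is replaced by $\Phi\circ f$ with $\Phi$ nondecreasing, because every new sublevel set is an old one.

### Model (a)

Let $\gamma=\int g(x_0,u)\,du$. Dilate space by $(n\gamma/\sigma)^{1/d}$, and let $Y$ be the sample with marks $\Phi\circ f$, where
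$$\Phi(u)=\frac\sigma\gamma\int_{-\infty}^ug(x_0,v)\,dv .$$
If $g(x,\cdot)$ were equal to $g(x_0,\cdot)$ everywhere, $Y$ would have the law of $\Pi_\sigma$.

Choose a cube $U$ about $x_0$ on which $(\sigma/\gamma)\|g(x,\cdot)-g(x_0,\cdot)\|_1\le3^{-d}\eta$. Couple $Y$ and $\Pi_\sigma$ independently on the unit cubes inside the dilate of $U$. Let $\mathcal A_z$ be the event that they agree on $D_z$. After a translation, Proposition 7 applies with $N\ge c\,n^{1/d}$. Lemmas 1 and 2 finish the proof.

### Model (b)

Here the marks depend on the positions, and low points come in clumps. We show that the lowest points of small cells are nevertheless close to a Poisson process.

**Step 1: scales.** Choose $h$ with $1/h\in\mathbb N$, and then $\beta$ with $h/(3\beta)\in\mathbb N$, so that
$$2h\sqrt d\le(\kappa-\kappa_0)r_0,\qquad 3^d\sigma^2h^d\le\eta/3,\qquad 4d\,9^d\sigma\beta/h\le\eta/3.\tag{3}$$
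Let $\gamma=g(x_0)$. Dilate space by $(n\gamma/(\mu k))^{1/d}$, where $\mu$ is a large constant. The intensity at $x_0$ becomes $\mu k$, and the kernel bandwidth becomes $(\gamma/\mu)^{1/d}$. Measure nearest-neighbour distances in the new units.

Let $\tilde X$ be a homogeneous Poisson process of intensity $\mu k$. Put $t_*=\beta$ in the nearest-neighbour case and $t_*=0$ in the kernel case. If $\mu$ is large in terms of $d,\beta,\gamma$ only, then:

* **(L1)** Whether $f(x)<t_*$, and the value of $f(x)$ in that case, is a translation-invariant function of the points within distance $\beta$ of $x$.
* **(L2)** For each $t<t_*$, a point inserted into $\tilde X$ at a fixed location has $f=t$ with probability zero.
* **(L3)** A given cube of side $\beta$ contains a point of $\tilde X$ with $f<t_*$ with probability at least $1/2$.

Property (L1) is immediate. Property (L2) holds because distances have densities and $\varphi$ is strictly decreasing on $[0,1]$.

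For (L3) in the nearest-neighbour case, choose $\mu$ so that a ball of diameter $\beta/2$ contains at least $8k$ points on average. By Chebyshev's inequality it contains more than $k$ points with probability at least $1/2$. In the kernel case, a ball whose diameter is half the bandwidth contains two points with probability at least $c(d,\gamma)$. The number of disjoint such balls in the cube tends to infinity with $\mu$.

**Step 2: an exact Poisson model.** Tile space by *cells* of side $h$, aligned with $\mathbb Z^d$. For a cell $Q$, compute marks $f^Q$ on $\tilde X\cap Q$ using the periodic extension of $\tilde X\cap Q$. In other words, treat $Q$ as a torus.

Let $t_Q$ be the least of these marks, or $\infty$ if the cell is empty. Let $x_Q$ be the point attaining it, with ties broken by independent uniform labels. The pairs $(x_Q,t_Q)$ are independent over cells. By translation invariance on the torus, $x_Q$ is uniform in $Q$ given any finite value of $t_Q$.

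By (L1), (L2) and the Mecke formula, $p(t)=\mathbb P(t_Q>t)$ is continuous for $t<t_*$. Divide $Q$ into $J=(h/3\beta)^d$ cubes of side $3\beta$, and consider their central cubes of side $\beta$. By (L1), the points with $f^Q<t_*$ in different central cubes, together with their marks, are independent. So (L3) and (3) give
$$\lim_{t\uparrow t_*}p(t)\le2^{-J}<e^{-\sigma h^d}.$$
Choose $t_0<t_*$ with $p(t_0)=e^{-\sigma h^d}$, and put $\Phi(t)=-h^{-d}\log p(t)$ for $t\le t_0$. Then
$$\mathbb P\big(t_Q\le t_0,\ \Phi(t_Q)\le u\big)=1-e^{-uh^d}\qquad(0<u\le\sigma).$$
Thus the marked point $(x_Q,\Phi(t_Q))$, kept only if $t_Q\le t_0$, has exactly the law of the lowest point of $\Pi_\sigma\cap Q$, if there is one. Couple $\Pi$ with $\tilde X$, independently over cells, so that these points agree.

**Step 3: cell boundaries.** Let $q$ be the probability that a given cube of side $\beta$ contains a point of $\tilde X$ with mark at most $t_0$. By (L1), it is the same for the Euclidean marks and the torus marks. The central cubes give $(1-q)^J\ge p(t_0)$, so $q\le\sigma(3\beta)^d$.

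Call $Q$ *defective* if some point of $\tilde X\cap Q$ within distance $\beta$ of $\partial Q$ has Euclidean or torus mark at most $t_0$. This boundary layer is covered by $2d(h/\beta)^{d-1}$ cubes of side $\beta$. So the probability that one of the $(3/h)^d$ cells of $D_z$ is defective is at most $4d\,9^d\sigma\beta/h\le\eta/3$. In a cell that is not defective, the two kinds of marks agree whenever either is at most $t_0$.

**Step 4: comparison with the sample.** Choose a small cube $U$ about $x_0$. Couple $X$ and $\tilde X$ independently on the unit cubes in the dilate of $U$, so that they agree on each, labels included, with probability at least $1-5^{-d}\eta/3$. This is possible by continuity of $g$ at $x_0$. The choice of $U$ is the only place where a constant depends on $k$. If $g$ is constant near $x_0$, the same $U$ works for every $k$.

From each cell that meets $X_{t_0}$, take the lowest point of $X$. Let $Y$ be the set of these points, with marks $\Phi\circ f$. Let $\mathcal A_z$ be the event that

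* $X=\tilde X$ on the $5^d$ unit cubes $Q_{z'}$ with $\|z'-z\|_\infty\le2$,
* no cell of $D_z$ is defective, and
* no cell of $D_z$ contains two points of $\Pi_\sigma$.

The last condition fails with probability at most $3^d\sigma^2h^d\le\eta/3$. All hypotheses of Proposition 7 now hold, with $N\ge c(n/k)^{1/d}$. So, with the stated probability, $Y$ has an $r_0$-locked set of size at least $c'n/k$.

**Step 5: return to $X$.** Let $T_i$ be the maps of Lemma 1 for a $(\kappa_0,1)$-approximation of $M(X)$, decomposed into indecomposables $V_i$. Let $\iota:Y\to X_{t_0}$ be the inclusion, and let $\pi:X_{t_0}\to Y$ send each point to the lowest point of its cell. Extend both linearly.

The maps $\pi T_i\iota$ sum to the identity of $\mathbb F^Y$. The map $\pi$ does not raise marks, and it moves points by at most $h\sqrt d$. By (3), $\kappa_0r+2h\sqrt d\le\kappa r$ for $r\ge r_0$. Hence each $\pi T_i\iota$ is $r_0$-admissible for $Y$. By Lemma 2, one of them has rank at least $c'n/k$. The corresponding $V_i$ has at least this dimension. ∎

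## 7. Proof of Theorem C

Suppose the marks of $X$ are distinct. Then $\mathcal E=\operatorname{End}M(X)$ is the algebra of matrices that preserve every $\mathbb F^{X_s}$ and every $B_{r,s}$. Say $x$ and $y$ are in the same *class* if $T_{xx}=T_{yy}$ for all $T\in\mathcal E$.

**Lemma 8.** *The classes correspond bijectively to the indecomposable summands, and the size of a class is the dimension of its summand. Points in the same class remain so when points higher than all of $X$ are added.*

*Proof.* Since $\mathcal E$ is triangular, each $\chi_x:T\mapsto T_{xx}$ is an algebra homomorphism. Let $e_i$ be the orthogonal idempotents of a decomposition into indecomposables. For each $x$, exactly one $i$ has $\chi_x(e_i)=1$. The number of such $x$ is the rank of $e_i$. This is the dimension of the $i$-th summand, because $M_{0,s}$ injects into $\mathbb F^X$ and surjects onto $M_{r,s}$.

If $\chi_x(e_i)=1$, then $\chi_x(T)=\chi_x(e_iTe_i)$. The algebra $e_i\mathcal Ee_i$ is local, so it has at most one unital $\mathbb F$-algebra homomorphism to $\mathbb F$. Hence $\chi_x$ depends only on $i$, and it also determines $i$.

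For the last claim, an endomorphism for the larger set restricts to one for $X$. ∎

Realize all sample sizes together: let $X(n)$ be the points with mark at most $n$ in a unit-intensity process on $[0,1]^d\times(0,\infty)$. Let $b(n)$ be the expected size of the largest class. By Lemma 8, $b$ is nondecreasing, and $b(n)\le n$.

Fix $\delta\in(0,1/4)$. We claim that there is $K$ such that, for all large $n$,
$$\mathbb E\,\#\{\text{points of }X(n)\text{ in classes of size}>K\}\le b((1+\delta)n)+11\sqrt\delta\,n.\tag{4}$$

Take the constants of Proposition 7, with $\sigma\ge1/\delta$. Dilate space by $\ell=(n/\sigma)^{1/d}$ and rescale the marks, so that $X(n)$ becomes $\Pi_\sigma\cap[0,\ell]^d$. Put $N=\lfloor\ell\rfloor-2$. Choose $W$ as in Proposition 7, as a function of $X(n)$, taking $W=\emptyset$ if there is none. All of $W$ lies in one class.

For $z\in\Lambda_N$, let $p_z$ be the conditional probability, given $X(n)$, that $X(n)\cap D_z$ is certified in $D_z$ within $X((1+\delta)n)$.

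We have $p_z>0$. Indeed, by Proposition 6 there is $j$ such that adding $j$ uniform points of $D_z$, with successively higher marks, certifies this set with positive probability. Certification depends on the marks only through their order. The enlarged sample has exactly $j$ new points in $D_z$ with positive probability.

Put $n_z=|X(n)\cap Q_z|$. For $z\in\Lambda_N$, the law of $(p_z,n_z)$ does not depend on $z$ or $n$. So we can choose $p>0$ and $\nu$ with
$$\mathbb E\big[n_z\,1\{p_z<p\text{ or }n_z>\nu\}\big]\le\delta\sigma .$$
Call $x\in X(n)\cap Q_z$ *usable* if $z\in\Lambda_N$, $|W\cap Q_z|\ge2$, $p_z\ge p$, $n_z\le\nu$, and $x$ is not the lowest point in $D_z$.

For large $n$, the expected number of unit cubes meeting $[0,\ell]^d$ that fail one of the first two conditions is at most $2\delta\ell^d$. Since $\mathbb En_z^2\le2\sigma^2$, Cauchy–Schwarz shows that these cubes contain at most $3\sqrt\delta\,n$ points in expectation. The next two conditions exclude at most $\delta n$ points in expectation. The last excludes at most $\ell^d\le\delta n$. So the expected number of unusable points is at most $5\sqrt\delta\,n$. Classes in which fewer than half of the points are usable therefore contain at most $10\sqrt\delta\,n$ points in expectation.

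Now take a class of size greater than $K$ in which at least half of the points are usable. Sorting sites modulo $3$, we find usable points of this class in at least $K/(2\cdot3^d\nu)$ cubes $Q_z$ whose $D_z$ are disjoint. Given $X(n)$, the certification events for these cubes are independent.

Suppose one of them occurs. The cube $Q_z$ contains a usable point of the class and a point of $W$, neither of which is lowest in $D_z$. By Lemmas 3 and 8, the class merges with that of $W$ in $X((1+\delta)n)$. The probability that no such event occurs is at most $(1-p)^{K/(2\cdot3^d\nu)}$, which is at most $\delta$ for large $K$. This proves (4).

From (4),
$$\mathbb ER_K(n)\le b((1+\delta)n)-b(n)+11\sqrt\delta\,n+K .$$
Also
$$\int_t^{2t}\big(b((1+\delta)n)-b(n)\big)\,dn\le\int_{2t}^{2(1+\delta)t}b(n)\,dn\le8\delta t^2 .$$
So the upper limit in Theorem C is at most $8\delta+11\sqrt\delta$ for all large $K$. Let $\delta\to0$. ∎

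## 8. Proof of Theorem D(b)

Multiply the marks by $n$, so that $X$ has unit intensity on $[0,1]^d\times(0,n]$. Let $m=n^\alpha$, where $\alpha<1/(8d)$ will be chosen below. Put $S=X_m$ and $A=X_{Cm}$.

With probability tending to $1$, we have $|S|\ge m/2$ and $|A|\le2Cm$, and the points of $A$ are at distance at least $m^{-2}$ from each other and from the boundary of the cube. Condition on such an $A$.

**Claim.** There is $c'=c'(d,C)>0$ such that, for distinct $a,x,y\in A$, the following holds with probability $1-O(n^{-c'})$. For some $(r,s)$, the points $x,y$ are connected in $G_r(X_s)$ and $a$ is an isolated vertex of $G_{Cr}(X_{Cs})$.

*Proof.* Let $\Gamma\ge2C$ be a large constant and $J=\lfloor\log n/(4\log\Gamma)\rfloor$. Put $s_j=\sqrt n\,\Gamma^j$, so that $Cs_J\le n$ for large $n$. For $1\le j\le J$, define $r_j$ by
$$(s_j-Cs_{j-1})\,r_j^d=2\lambda_c .$$
Then $r_j$ is decreasing and $r_j^d\le4\lambda_c/s_j$. Let $E_j$ be the event that

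* $x$ and $y$ are joined by steps of length at most $r_j$ through points with marks in $(Cs_{j-1},s_j]$, and
* no point with mark in $(Cs_{j-1},Cs_j]$ lies within $Cr_j$ of $a$.

Lemma 4 applies after dilation by $1/r_j$, since $5\sqrt{r_j}\le m^{-2}$ for large $n$. The points with marks in $(s_j,Cs_j]$ independently avoid the ball about $a$ with probability bounded below. So $\mathbb P(E_j)\ge c(d,C)>0$. The event $E_j$ depends only on the points with marks in $(Cs_{j-1},Cs_j]$.

Say a point $w$ *spoils* $j$ if its mark lies in $(Cm,Cs_{j-1}]$ and $|w-a|\le Cr_j$. No other point of $A$ lies within $Cr_j$ of $a$. So if $j$ is unspoiled and $E_j$ holds, then $(r_j,s_j)$ is as required.

The indices spoiled by a given point form an interval. The expected number of points spoiling both $j$ and $j+i-1$ is at most
$$Cs_{j-1}\cdot\omega C^dr_{j+i-1}^d\le C_1\Gamma^{-i},\qquad C_1=4\lambda_c\omega C^{d+1}.$$
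Let $Z$ count the pairs $(w,j)$ such that $w$ spoils $j$. For large $\Gamma$, the exponential formula for Poisson processes gives
$$\mathbb Ee^Z\le\exp\Big(J\sum_{i\ge1}C_1(e/\Gamma)^i\Big)\le e^{J/4}.$$
Hence $\mathbb P(Z\ge J/2)\le e^{-J/4}$.

Whether $j$ is spoiled is determined by the points with marks at most $Cs_{j-1}$. Reveal the points in order of their marks. The probability that at least $J/2$ indices are unspoiled and $E_j$ fails at all of them is then at most $(1-c)^{J/2}$. Both bounds are $O(n^{-c'})$. ∎

Choose $\alpha<c'/3$. By a union bound, with probability tending to $1$ the conclusion of the claim holds for all triples in $A$.

Let $T$ be one of the maps of Lemma 1 for a $(C,C)$-approximation, and let $x,y\in S$ be distinct. The vector $T(x-y)$ is supported on $A$. By the claim, its coordinate at every $a\ne x,y$ vanishes. Its coordinates sum to zero, because it lies in some $B_{r,s}$. So
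$$T(x-y)=\tau_{xy}(x-y)$$
for some scalar $\tau_{xy}$. Applying $T$ to $(x-y)+(y-z)=x-z$ shows that $\tau_{xy}$ does not depend on the pair.

Thus each $T_i$ acts as a scalar on the span of the differences of points of $S$. These scalars sum to $1$, so some $T_i$ has rank at least $|S|-1\ge n^{\alpha/2}$. By Lemma 1, the corresponding indecomposable has at least this dimension. This proves the theorem with exponent $\alpha/2$. ∎

## 9. What remains open

The results concern homological degree zero, and the constants are not explicit. The robustness in Theorem D is multiplicative: the certificates use scales that tend to zero, so they do not obstruct approximation with a fixed additive error.

I have not proved that the dimension of the giant, divided by $n$, converges, or that Theorem C holds without averaging over $n$. Whether giants exist in higher degrees, or for the degree-Rips and multicover bifiltrations, is also left open.

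## References

* [AG] M. Aizenman, G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991).
* [AKSz] M. Ajtai, J. Komlós, E. Szemerédi, *Largest random component of a k-cube*, Combinatorica 2 (1982).
* [AK] Á. J. Alonso, M. Kerber, *Decomposition of zero-dimensional persistence modules via rooted subsets*, arXiv:2303.06118.
* [AKS] Á. J. Alonso, M. Kerber, P. Skraba, *Probabilistic analysis of multiparameter persistence decompositions into intervals*, SoCG 2024; arXiv:2403.11939.
* [BBOS] U. Bauer, M. B. Botnan, S. Oppermann, J. Steen, *Cotorsion torsion triples and the representation theory of filtered hierarchical clustering*, Adv. Math. 369 (2020).
* [BS] U. Bauer, L. Scoccola, *Multi-parameter persistence modules are generically indecomposable*, arXiv:2211.15306.
* [Bj] H. B. Bjerkevik, *Stabilizing decomposition of multiparameter persistence modules*, arXiv:2305.15550.
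* [BE] M. Buchet, E. G. Escolar, *Realizations of indecomposable persistence modules of arbitrarily large dimension*, arXiv:1803.05722.
* [CZ] G. Carlsson, A. Zomorodian, *The theory of multidimensional persistence*, Discrete Comput. Geom. 42 (2009).
* [DP] J.-D. Deuschel, A. Pisztora, *Surface order large deviations for high-density percolation*, Probab. Theory Related Fields 104 (1996).
* [DJK] T. K. Dey, J. Jendrysiak, M. Kerber, *Decomposing multiparameter persistence modules*, SoCG 2025; arXiv:2504.08119.
* [LSS] T. M. Liggett, R. H. Schonmann, A. M. Stacey, *Domination by product measures*, Ann. Probab. 25 (1997).
* [Pen] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
* [PP] M. Penrose, A. Pisztora, *Large deviations for discrete and continuous percolation*, Adv. Appl. Probab. 28 (1996).
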